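# The 1/t law in the block renormalization of directed percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Block renormalization characterizes an absorbing phase transition by the relative frequencies of coarse-grained patterns, extrapolated first to infinite time and then to infinite block size. In simulations of directed percolation the first limit is approached as $1/t$, an observation that was left unexplained. We prove this law for critical bond directed percolation in 1+1 dimensions, without any scaling hypothesis. For every block size and pattern, the distance from the limit is a constant times the relative decay rate of the density, up to an error $O(t^{-1-\eta})$. This decay rate has exact order $1/t$, and for two-block patterns the constant never vanishes. The proof rests on an exact renewal equation for the overlap of two clusters.

## 1 Introduction

The universal numbers that characterize a critical point are defined by limits, and their accuracy depends on knowing how these limits are approached. This matters particularly for transitions into absorbing states, where even the basic example, directed percolation (DP) in 1+1 dimensions, has no known exact solution [1].

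Basu and Hinrichsen [2] proposed to classify such transitions by coarse-graining. A critical process is started from a fully active chain, and a block of $b$ sites is assigned the bit $\mathtt 1$ if it contains activity and $\mathtt 0$ otherwise. If $P_{\mathtt c}(b,t)$ is the probability that $\ell$ consecutive blocks show the pattern $\mathtt c\neq\mathtt{0\ldots0}$ at time $t$, one measures

$$S_{\mathtt c}(b,t)=\frac{P_{\mathtt c}(b,t)}{1-P_{\mathtt{0\ldots0}}(b,t)} .$$

Their simulations indicate that taking $t\to\infty$ and then $b\to\infty$ gives universal numbers. The first extrapolation relies on a correction proportional to $1/t$, which they observed in bond DP and could not explain. Kim, Park and Noh [3], who applied the method to another model, fitted the correction with a free exponent.

On the rigorous side, Cox, Durrett and Schinazi [4] proved convergence of the critical contact process seen from its right edge. Limits under conditioning on survival are analogues of Kesten's incipient infinite cluster [5]. Duminil-Copin, Tassion and Teixeira [6] established crossing estimates for critical bond DP, and these are our main input. None of these works determines the correction to $S_{\mathtt c}(b,t)$.

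In this paper we determine it for critical bond DP on the infinite chain. Let $\rho(t)$ be the density and let

$$\alpha(t)=t\,\frac{\rho(t)-\rho(t+1)}{\rho(t)}$$

be its local slope. We prove that there is an $\eta>0$ such that, for every $b$ and every nonzero pattern, there are constants $S_{\mathtt c}(b)>0$ and $a_{\mathtt c}(b)$ with

$$S_{\mathtt c}(b,t)=S_{\mathtt c}(b)+a_{\mathtt c}(b)\,\frac{\alpha(t)}{t}+O(t^{-1-\eta}). \tag{1}$$

The implied constant may depend on $b$ and $\mathtt c$. We also prove that

$$0<\inf_{t\ge1}\alpha(t)\le\sup_{t\ge1}\alpha(t)<\infty \tag{2}$$

and that, for every $b$ and every $\ell\ge2$,

$$a_{\mathtt{0\ldots01}}(b)<0,\qquad a_{\mathtt{11}}(b)>0. \tag{3}$$

Thus all patterns converge at least as fast as $1/t$, and those in (3) converge at exactly this order.

The argument has three steps:

- The overlap of two clusters can be created only at a single site, and only when no overlap is present. This gives an exact renewal equation with a nonnegative kernel.
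- Crossing estimates give (2) and show that the kernel has a finite first moment.
- Expanding the renewal equation shows that a finite seed acts like a multiple of a single seed, shifted in time. The shift produces the $1/t$ term.

## 2 Renewal equation for overlapping clusters

**Model and notation**

The sites are the points $(x,t)\in\mathbb Z^2$ with $x+t$ even, so adjacent sites on a level are at distance two. Each bond from $(x,t)$ to $(x\pm1,t+1)$ is open with probability $p$, independently of the others. All paths are open and directed upwards. We often use the fact that two paths which exchange their left-right order share a site.

For a finite set $A$ on level $0$, let $\xi^A_t$ be its set of descendants on level $t$, and put $u_t(A)=\mathbb P(\xi_t^A\ne\emptyset)$. By time reversal, $u_t(A)$ is also the probability that a given translate of $A$ contains an active site at time $t$ when the initial state is fully active. In particular $\rho(t)=u_t(\{0\})$. The lifetime of a site is the length of the longest path starting there. Its distribution is

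$$g(t)=\rho(t)-\rho(t+1).$$

Let $B$ be the union of the $\ell$ blocks and $B_0$ the union of those marked $\mathtt 0$. Inclusion-exclusion gives

$$P_{\mathtt c}(b,t)=\sum_{E}(-1)^{|E|+1}\,u_t\Big(B_0\cup\bigcup E\Big),\qquad S_{\mathtt c}(b,t)=\frac{P_{\mathtt c}(b,t)}{u_t(B)}, \tag{4}$$

where $E$ runs over all collections of blocks marked $\mathtt 1$. It therefore suffices to expand $u_t(A)$.

**The overlap is born at a single site**

Call a pair $(X,Y)$ of finite sets *ordered* if $X\setminus Y$, $X\cap Y$ and $Y\setminus X$ lie in this order from left to right. Some of the three sets may be empty. We evolve $X$ and $Y$ with the same bonds and write $O_t=\xi^X_t\cap\xi^Y_t$.

A site of $O_1$ that does not descend from $O_0$ has one parent in $X\setminus Y$ and the other in $Y\setminus X$. The two parents are adjacent. Hence this can happen only if $O_0$ is empty, and then for at most one site. Since bonds do not cross, the new pair is again ordered, and the argument can be repeated at every step.

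It follows that a nonempty $O_t$ is the set of descendants either of $O_0$ or of a single site born at some time $s\le t$. These alternatives are mutually exclusive, because a birth requires the previous overlap to have died. Define

$$k(s)=\mathbb P(O_{s-1}=\emptyset\ne O_s),\qquad \Pi(t)=\mathbb P(\xi_t^X\neq\emptyset,\ \xi_t^Y\ne\emptyset,\ O_t=\emptyset).$$

The Markov property gives $\mathbb P(O_t\ne\emptyset)=u_t(X\cap Y)+\sum_{s\le t}k(s)\rho(t-s)$. Both clusters survive with probability $u_t(X)+u_t(Y)-u_t(X\cup Y)$. Hence, for every $p$,

$$D_{X,Y}(t):=u_t(X)+u_t(Y)-u_t(X\cup Y)-u_t(X\cap Y)=\Pi(t)+\sum_{s=1}^t k(s)\rho(t-s). \tag{5}$$

This has the form of a lace expansion [7], but planarity leaves a single nonnegative kernel in place of an alternating series.

Adding the sites $x_1<x_2<\dots$ of $A$ one at a time, we obtain

$$u_t(A)=|A|\rho(t)-\sum_{i=1}^{|A|-1}D_{\{x_1,\dots,x_i\},\{x_{i+1}\}}(t). \tag{6}$$

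Quantities belonging to two adjacent single sites will carry the subscript $0$. Conditioning on the first step gives $\rho(t+1)=2p(1-p)\rho(t)+p^2[2\rho(t)-D_0(t)]$, that is,

$$g(t)=(1-2p)\rho(t)+p^2D_0(t). \tag{7}$$

**Control of late births**

Let $\Gamma_{X,Y}(t)$ be the probability that neither of $\xi^X_t$ and $\xi^Y_t$ contains the other. Nested sets stay nested, so $\Gamma_{X,Y}$ is nonincreasing.

The terms $\Pi(t)$ and $k(s)\rho(t-s)$ in (5) are probabilities of disjoint events. For $\Pi(t)$, and for each $s>t/2$, the event requires the two clusters to be nonempty and disjoint at some time not earlier than $\lfloor t/2\rfloor$. Therefore

$$\Pi(t)+\sum_{t/2<s\le t}k(s)\rho(t-s)\le\Gamma_{X,Y}(\lfloor t/2\rfloor). \tag{8}$$

If the clusters of $X$ and $Y$ are not nested, the same is true for some pair of sites $x\in X$, $y\in Y$. Moreover, two adjacent sites evolve with positive probability into two single sites at any prescribed distance. A union bound and monotonicity give

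$$\Gamma_{X,Y}(t)\le C_{X,Y}\,\Gamma_0(t). \tag{9}$$

## 3 Estimates at the critical point

From now on $p=p_c$. The letters $c,C$ denote positive constants that may change from line to line. The scale $n$ is a large power of two, and rectangles have even corner coordinates.

We use two standard inequalities [8]. The Harris–FKG inequality says that increasing events are positively correlated, and so are decreasing events. The BK inequality says that the probability of $\mathcal A\circ\mathcal B$, the occurrence of two increasing events on disjoint sets of bonds, is at most $\mathbb P(\mathcal A)\mathbb P(\mathcal B)$.

**Crossing probabilities**

Let $H(a,d)$ and $V(a,d)$ be the probabilities that $[0,a]\times[0,d]$ is crossed from left to right and from bottom to top, respectively. We take the following results from [6, Theorems 1.1 and 1.3, Remark 2.5 and Section 4]. The density $\rho(t)$ tends to zero. There are integers $\bar w_n\to\infty$ such that, for each fixed $K$,

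$$H(3\bar w_n,n),\ V(\bar w_n,3n)\ge c_0>0,\qquad H(\bar w_n,Kn),\ V(K\bar w_n,n)\le 1-c(K).$$

Finally, the right edge $R_n$ of the process started from a half-line satisfies $\mathbb E R_n^+\asymp\bar w_n$ and $\mathbb ER_{2n}^+\le(2-c)\,\mathbb ER_n^+$.

Put $w=w_n=2\bar w_n$. Note that $w_n\le n$. We need three standard consequences; see also [9, Section 4.1].

**(a)** For fixed $K$, a rectangle with width in $[w,Kw]$ and height in $[n,Kn]$ is crossed upwards, leftwards or rightwards with probabilities in $[c(K),1-c(K)]$.

The upper bounds were just quoted. For the vertical lower bound, stack vertical crossings of height $3n$ and join them in their overlaps by horizontal crossings in both directions. For the horizontal lower bound, a staircase of horizontal and vertical crossings gives $H(jw_m,jm)\ge c_0^{2j}$ by FKG. Take $j=2^i$ and $m=n/j$. Since $w_n\le C(2-c)^iw_m$, we have $jw_m\ge Kw_n$ for a large fixed $i$.

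**(b)** There is a power of two $M\ge4$ such that $w_{Mn}\ge4w_n$ for all large $n$.

Indeed, if $w_{Mn}<4w_n$, then $c_0\le V(4w_n,Mn)\le(1-c(4))^M$, which is false for large $M$.

**(c)** For fixed $K$ and $j\in\{0,1\}$, with probability at least $c$ no site of $[-Kw,Kw]\times[0,jn]$ is connected to level $(j+1)n$.

It suffices to forbid outward crossings of the two flanking strips of width $w$, and a vertical crossing of $[-(K+1)w,(K+1)w]\times[jn,(j+1)n]$. Then apply (a) and FKG.

**Joining a cluster to a target**

For a set $U$ on level $0$, let $\chi(U)$ be the probability that a path inside the strip $|x|\le w$ leads from level $-n$ to $U$. For even $s\in[3n,12n]$ we claim that

$$\mathbb P\big(\text{a path inside }|x|\le2w\text{ leads from the origin to }U+(0,s)\big)\ge c\,\rho(n)\chi(U). \tag{10}$$

Require vertical crossings of $[w,2w]\times[0,s]$ and of its mirror image, which we call walls. Require also horizontal crossings of $|x|\le 2w$ in both directions during each of the time intervals $[0,n]$, $[n,2n]$ and $[s-n,s]$. By (a) and FKG all this has probability at least $c$.

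A path from the origin to level $n$ either meets a wall or meets a horizontal crossing that leads to a wall. The crossings in $[n,2n]$ then connect the origin to both walls. A path from $[-w,w]\times\{s-n\}$ to level $s$ either meets a wall or is met by a horizontal crossing coming from a wall. Its endpoint is therefore reached from the origin, and FKG gives (10).

Taking $U=[-w,w]$ and $s=4n$ gives $\rho(4n)\ge c\rho(n)$. By monotonicity,

$$\rho(2t)\ge c\,\rho(t)\qquad\text{for all }t. \tag{11}$$

**Upper bound on the extinction rate**

Choose $n$ with $3n\le t<6n$. For $s\in[n,2n]$, divide level $s$ into intervals $I$ of $w$ sites. We first show that

$$\sum_I\mathbb P(\xi^{\{0\}}_s\cap I\neq\emptyset)\le C\rho(n). \tag{12}$$

Each term is at most $\rho(n)$. To reach an interval at distance at least $jw$, with $j\ge2$, the cluster must reach $|x|=2w$ by time $2n$ and then cross $j-2$ further strips of width $w$. These requirements involve disjoint bonds. The first has probability at most $C\rho(2n)$ by FKG, since adding walls of height $2n$ forces survival up to time $2n$. The second has probability at most $(1-c)^{j-2}$. Summing over $j$ proves (12).

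Let $\phi(r)$ be the probability that some site of a given interval $I$ has lifetime exactly $r$. Longest paths from sites with different lifetimes are disjoint, since otherwise the shorter one could be prolonged. By (c) and BK, there are $j$ disjoint paths of length $n$ from $I$ with probability at most $(1-c)^j$. Hence $\sum_{r\ge n}\phi(r)\le C$.

If the origin has lifetime $t$, one of its descendants on level $s$ has lifetime $t-s$. Independence of past and future, together with (12), gives $g(t)\le C\rho(n)\phi(t-s)$. We average this over $s\in[n,2n]$ and use (11) to obtain

$$g(t)\le C\rho(t)/t. \tag{13}$$

**Lower bound on the extinction rate**

Choose $n$ with $6n\le t<12n$. Let $T$ be the last level reached from $[-3w,3w]\times\{0\}$, and let $U$ be the set of sites of this segment that reach level $T$. Put $\psi(r)=\mathbb E[\chi(U);\,T=r]$.

For even $s\in[3n,12n]$, with probability at least $c$ there is no outward crossing of $[2w,3w]\times[0,s]$ or of its mirror image. This event is independent of the one in (10), and it confines the cluster of the origin to $|x|\le3w$ up to time $s$. Conditioning on the bonds above level $s$, we obtain

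$$g(s+r)\ge c\,\rho(n)\psi(r). \tag{14}$$

We next show that $\sum_{n\le r<2n}\psi(r)\ge c$. Let $\mathcal A$ be the event that $[-w,w]\times[-n,n]$ is crossed vertically. Let $\mathcal B$ be the event that at least one of the following occurs:

- the segment $[-3w,3w]\times\{0\}$ is connected to level $n$;
- $[3w,4w]\times[0,n]$ or its mirror image is crossed outwards;
- the segment $[-4w,4w]\times\{n\}$ is connected to level $2n$.

By (a), (c) and FKG we have $\mathbb P(\mathcal B)\le1-c$. The BK inequality then gives

$$\mathbb P\big(\mathcal A\setminus(\mathcal A\circ\mathcal B)\big)\ge\mathbb P(\mathcal A)\big(1-\mathbb P(\mathcal B)\big)\ge c .$$

On this event fix a crossing $\gamma$ that realizes $\mathcal A$. The last two alternatives in $\mathcal B$ cannot occur, because they would use no bond of $\gamma$. Thus $n\le T<2n$. Any path from $[-3w,3w]\times\{0\}$ to level $T$ realizes the first alternative, so it shares a bond with $\gamma$. Hence $\gamma$ passes through $U$. Conditioning on the bonds above level $0$ proves the bound on $\sum\psi(r)$.

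For each $r\in[n,2n)$, one of $t-r$ and $t-1-r$ is an admissible value of $s$ in (14). Summing over $r$ gives $n[g(t)+g(t-1)]\ge c\rho(n)$. Since the first step produces exactly one site with probability $2p(1-p)$, we also have $g(t)\ge2p(1-p)g(t-1)$. Consequently

$$g(t)\ge c\,\rho(t)/t. \tag{15}$$

The bounds (13) and (15) prove (2).

**Counting forks**

We now bound $\Gamma_0$ by showing that a box contains few macroscopic branch points. The idea is that of the five-arm argument in ordinary percolation [10], and the points counted are lattice analogues of the relevant separation points of the Brownian net [11].

Call a site $y$ of $[-w,w]\times[0,n)$ a *fork* if

- it is reached from level $0$;
- both bonds to its children $y_-<y_+$ are open;
- the sets $F_-$ and $F_+$ of descendants of $y_-$ and $y_+$ on level $2n$ are not nested.

The three conditions are independent. A site on level $s$ is therefore a fork with probability

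$$p^2\rho(s)\Gamma_0(2n-s-1)\ge p^2\rho(n)\Gamma_0(2n).$$

*A fork is determined by the pair $(\min F_+,\max F_-)$.* Let $Z$ be the set of sites on level $2n$ that are reached from level $0$. By planarity, $F_-\cup F_+$ consists of consecutive elements of $Z$. The pair $(F_-,F_+)$ is ordered and not nested. Hence the predecessor $z_-$ of $\min F_+$ in $Z$ belongs to $F_-\setminus F_+$, and the successor $z_+$ of $\max F_-$ belongs to $F_+\setminus F_-$. Fix paths $\gamma_\pm$ from $y_\pm$ to $z_\pm$.

Suppose that another fork $y'$ has the same pair, and assume without loss of generality that it is not earlier than $y$. Take a path from level $0$ to $y'$ and continue it once to $z_-$ and once to $z_+$. On the level of $y_\pm$, the two resulting paths are either both weakly to the right of $y_+$ or both weakly to the left of $y_-$. In the first case the path to $z_-$ meets $\gamma_+$, so $z_-\in F_+$. In the second case the path to $z_+$ meets $\gamma_-$, so $z_+\in F_-$. Both are contradictions.

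*Few such pairs occur.* Consider two forks with different values of $\max F_-$. The paths from their left children to these maxima are disjoint, for otherwise the smaller maximum could be increased. The same holds for $\min F_+$. The number of forks is thus at most $\mathcal N^2$, where $\mathcal N$ is the largest number of disjoint paths from $[-2w,2w]\times[0,n]$ to level $2n$. By (c) and BK, $\mathbb P(\mathcal N\ge j)\le(1-c)^j$, so $\mathbb E\mathcal N^2\le C$.

The box contains at least $nw$ sites. Taking expectations gives

$$\Gamma_0(2n)\le\frac{C}{n\,w_n\,\rho(n)}=\frac{\rho(n)}{n}\cdot\frac{C}{w_n\rho(n)^2}. \tag{16}$$

**Bypasses on many scales**

It remains to show that $w_n\rho(n)^2$ grows at least as a power of $n$. Take $M$ from (b). Fix a large integer $K$, to be specified below, and then a large power of two $n_0$. Put

$$n_j=M^jn_0,\qquad W_j=2Kw_{n_j},\qquad n=n_{2J}.$$

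By (b), $W_{j+1}\ge4W_j$ and $W_J\le2K4^{-J}w_n$.

Let $\mathcal Z$ be the set of sites on level $0$ that lie on a path from level $-n$ to level $n$. A given site belongs to $\mathcal Z$ with probability $\rho(n)^2$. Call $x\in\mathcal Z$ *leading* if $\mathcal Z\cap[x-2W_J,x)$ is empty. By (a), $\mathcal Z$ meets $[-w_n,w_n]$ with probability at least $c$. Its leftmost site in this interval is either leading or within distance $2W_J$ of the left end. Hence

$$c\le(W_J+1)\rho(n)^2+(w_n+1)\,\mathbb P(0\text{ is leading}). \tag{17}$$

Call a scale $j\in\{1,\dots,J\}$ *bad* if $[W_j/2,W_j]\times[-2n_j,2n_j]$ or its mirror image is crossed horizontally in either direction. These events are independent. Splitting each rectangle into $K$ strips shows that each event has probability at most $\delta=4(1-c(4))^K$. We choose $K$ so that $2\sqrt\delta\le M^{-3}$. The probability that at least $J/2$ scales are bad is then at most $2^J\delta^{J/2}\le M^{-3J}$.

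On the event $0\in\mathcal Z$, condition on the rightmost path $\gamma$ from level $-n$ to level $n$ through the origin. The bonds to its left remain independent and open with probability $p$. Call $j$ *tame* if $|\gamma(s)|<W_j$ for $|s|\le2n_j$. Every scale that is not bad is tame.

For a tame scale consider the following three crossings, treating all bonds on $\gamma$ or to its right as open:

- a right-to-left crossing of $[-2W_j,W_j]\times[-2n_j,-n_j]$;
- a vertical crossing of $[-2W_j,-W_j]\times[-2n_j,2n_j]$;
- a left-to-right crossing of $[-2W_j,W_j]\times[n_j,2n_j]$.

By (a) and FKG they occur together with conditional probability at least some $c_1>0$. Different scales use disjoint bonds.

When the three crossings occur, follow the first from its last meeting with $\gamma$, pass to the second, and then follow the third until it first meets $\gamma$. This detour uses only bonds to the left of $\gamma$, so it is open in the original configuration. It produces a site of $\mathcal Z$ in $[-2W_J,0)$. Therefore

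$$\mathbb P(0\text{ is leading})\le M^{-3J}+\rho(n)^2(1-c_1)^{J/2}.$$

Insert this into (17). Since $w_nM^{-3J}\le n_0M^{-J}\to0$, we obtain for large $J$

$$c\le w_n\rho(n)^2\big[4^{-J}+(1-c_1)^{J/2}\big].$$

Thus $w_n\rho(n)^2\ge cn^{\varepsilon}$ for some $\varepsilon\in(0,1)$ along the geometric sequence $n=n_0M^{2J}$. Combining this with (16), and using (9), (11) and the monotonicity of $\Gamma_0$, we conclude that

$$\Gamma_{X,Y}(t)\le C_{X,Y}\,\rho(t)\,t^{-1-\varepsilon}\qquad\text{for all }t\ge1. \tag{18}$$

## 4 Long-time behavior of the block probabilities

**Tails of the kernel and sum rules**

Fix an ordered pair; constants may now depend on it. Since $\rho(t-s)\ge\rho(t)$, equations (8), (11) and (18) give $\sum_{t/2<s\le t}k(s)\le Ct^{-1-\varepsilon}$. Summing over dyadic intervals yields

$$q(v):=\sum_{s\ge v}k(s)\le Cv^{-1-\varepsilon}. \tag{19}$$

In particular,

$$\kappa=\sum_s k(s)\qquad\text{and}\qquad\mu=\sum_s s\,k(s)=\sum_{v\ge1}q(v)$$

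are finite.

In (5) we discard $\Pi(t)$ and the terms with $s>t/2$, using (8) and (18). In the remaining terms we write $\rho(t-s)=\rho(t)+\sum_{v=1}^sg(t-v)$. By (11) and (13), $g(t-v)\le C\rho(t)/t$ for $v\le t/2$. Exchanging the sums and using (19), we find

$$D_{X,Y}(t)=\kappa\rho(t)+\sum_{1\le v\le t/2}q(v)g(t-v)+O\big(\rho(t)t^{-1-\varepsilon}\big). \tag{20}$$

Now insert (20) into (7) and put $f(v)=p^2q_0(v)$. All terms other than the multiples of $\rho(t)$ are $O(\rho(t)/t)$, so the coefficient of $\rho(t)$ must vanish. This gives $p^2\kappa_0=2p-1$ and

$$g(t)=\sum_{1\le v\le t/2}f(v)g(t-v)+O\big(\rho(t)t^{-1-\varepsilon}\big). \tag{21}$$

Summing (21) over $t\ge t_1$ gives

$$\rho(t_1)=\sum_vf(v)\,\rho\big(\max(t_1-v,v)\big)+O\big(\rho(t_1)t_1^{-\varepsilon}\big).$$

The ratio $\rho(\max(t_1-v,v))/\rho(t_1)$ is bounded by (11), and for fixed $v$ it tends to one by (13). Dominated convergence shows that $\sum_v f(v)=1$. We have obtained two exact sum rules at criticality:

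$$p_c^2\sum_sk_0(s)=2p_c-1,\qquad p_c^2\sum_s s\,k_0(s)=1. \tag{22}$$

**Smoothness of the extinction rate**

By (22), $f$ is a probability distribution, so (21) expresses $g$ approximately as an average of its own earlier values. Let $\sigma_j$ be a random walk with step distribution $f$. For fixed large $t$, let $\tilde g(r)$ equal $g(r)$ on $[t/2,t]$ and zero elsewhere. Then $\tilde g\le C\rho(t)/t$. By (19) and (21),

$$|\tilde g(r)-\mathbb E\tilde g(r-\sigma_1)|\le C\rho(t)t^{-1-\varepsilon}\qquad\text{for }2t/3\le r\le t.$$

A union bound over the steps gives $\mathbb P(\sigma_j>t/4)\le Cj^2t^{-\varepsilon}$. Telescoping over $j$ steps, we obtain for $r\in\{t-1,t\}$

$$|g(r)-\mathbb E\tilde g(r-\sigma_j)|\le Cj^3\rho(t)t^{-1-\varepsilon}.$$

Since $f(1)\ge f(2)\ge p^2k_0(2)>0$, each step is, with a fixed positive probability, uniform on $\{1,2\}$. Condition on the number of such steps and on the values of all other steps. The usual bound for the binomial distribution then shows that the laws of $\sigma_j$ and $\sigma_j+1$ differ by at most $Cj^{-1/2}$ in total variation. Choosing $j=\lceil t^{\varepsilon/4}\rceil$ gives

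$$|g(t)-g(t-1)|\le C\rho(t)t^{-1-\varepsilon/8}. \tag{23}$$

**Expansion of the pattern probabilities**

For $v\le t/2$, equations (11), (13) and (23) imply

$$|g(t-v)-g(t)|\le C\,\frac{\rho(t)}{t}\min\big(1,vt^{-\varepsilon/8}\big).$$

By (19), $\sum_vq(v)\min(1,v/L)\le CL^{-\varepsilon}$ for $L\ge1$. Thus, with $\eta=\varepsilon^2/8$, equation (20) becomes

$$D_{X,Y}(t)=\kappa\rho(t)+\mu g(t)+O\big(\rho(t)t^{-1-\eta}\big). \tag{24}$$

Let $\kappa_i$ and $\mu_i$ belong to the pairs in (6). For every finite nonempty set $A$ we conclude that

$$u_t(A)=h(A)\rho(t)-m(A)g(t)+O\big(\rho(t)t^{-1-\eta}\big), \tag{25}$$

where

$$h(A)=|A|-\sum_i\kappa_i,\qquad m(A)=\sum_i\mu_i.$$

Here $h(A)\ge1$ because $u_t(A)\ge\rho(t)$. To this order, $A$ behaves like a single seed with weight $h(A)$ whose clock is advanced by $m(A)/h(A)$.

Let $h_{\mathtt c}$ and $m_{\mathtt c}$ be obtained by replacing $u_t$ with $h$ and $m$ in the sum (4), with $h(\emptyset)=m(\emptyset)=0$. Expanding the quotient in $g(t)/\rho(t)=\alpha(t)/t$ proves (1), with

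$$S_{\mathtt c}(b)=\frac{h_{\mathtt c}}{h(B)},\qquad a_{\mathtt c}(b)=\frac{h_{\mathtt c}\,m(B)-m_{\mathtt c}\,h(B)}{h(B)^2}. \tag{26}$$

To see that the limit is positive, take a site $\ell b$ levels below $B$ whose forward cone contains $B$. If this site is active, prescribing finitely many bonds produces the pattern $\mathtt c$. Hence $P_{\mathtt c}(b,t)\ge c\rho(t-\ell b)\ge c\rho(t)$.

**Sign of the amplitude**

Let $I_j$ consist of $j$ adjacent sites, and write $h_j=h(I_j)$ and $m_j=m(I_j)$. The set $I_j$ and its translate by one site form an ordered pair, for which

$$D(t)=2u_t(I_j)-u_t(I_{j+1})-u_t(I_{j-1}).$$

The kernel of this pair is not identically zero: with positive probability any initial overlap dies and the two outer sites then meet. By (2), the three terms in (24) and (25) have different orders, so we may compare coefficients:

$$2h_j-h_{j+1}-h_{j-1}=\kappa>0,\qquad m_{j+1}-2m_j+m_{j-1}=\mu>0.$$

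Since $h_0=m_0=m_1=0$, the sequence $h_j/j$ decreases, while $m_j/j$ is nonnegative and strictly increases. Consequently $m_j/h_j$ is strictly increasing.

With $i=(\ell-1)b$ and $j=\ell b$ we have $S_{\mathtt{0\ldots01}}(b,t)=1-u_t(I_i)/u_t(I_j)$, and therefore

$$a_{\mathtt{0\ldots01}}(b)=-\frac{h_i}{h_j}\Big(\frac{m_j}{h_j}-\frac{m_i}{h_i}\Big)<0.$$

Normalization and reflection symmetry give $a_{\mathtt{11}}(b)=-2a_{\mathtt{01}}(b)>0$. This proves (3).

**Consequences for the extrapolation**

If the local slope converges to the decay exponent $\alpha=\beta/\nu_\parallel$, as scaling theory predicts, then (1) gives

$$t\,[S_{\mathtt c}(b,t)-S_{\mathtt c}(b)]\to\alpha\,a_{\mathtt c}(b).$$

This is the linear dependence on $1/t$ seen in [2].

The assumption on the slope can be avoided by choosing a different abscissa. For $b=1$ the sum rules (22) give

$$S_{\mathtt{11}}(1)=\frac{2p_c-1}{1-2p_c+2p_c^2},\qquad a_{\mathtt{11}}(1)=\frac{2p_c^2}{(1-2p_c+2p_c^2)^2}.$$

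Eliminating $\alpha(t)$ from (1), we obtain unconditionally

$$S_{\mathtt c}(b,t)-S_{\mathtt c}(b)=\frac{a_{\mathtt c}(b)}{a_{\mathtt{11}}(1)}\big[S_{\mathtt{11}}(1,t)-S_{\mathtt{11}}(1)\big]+O(t^{-1-\eta}). \tag{27}$$

Every pattern probability is thus asymptotically a linear function of $S_{\mathtt{11}}(1,t)$, whose limit is known exactly in terms of $p_c$.

## 5 Summary

We have proved the $1/t$ law that underlies the time extrapolation in the block renormalization of critical bond DP in 1+1 dimensions. The leading correction is proportional to the relative decay rate of the density, which has exact order $1/t$. All remaining terms are smaller by a power of $t$. The limits and the correction amplitudes are expressed through the total mass and the first moment of nonnegative renewal kernels, and the amplitudes of the two-block patterns are nonzero for every block size.

The results concern fixed $b$. We have not proved that the limit $b\to\infty$ exists or is universal, nor that $\alpha(t)$ converges. The exponent $\eta$ is also not optimized. The bound (16) suggests, but does not establish, that the remainder in (1) is at most of order $t^{-1-\theta}$, where $\theta=1/z-2\alpha\approx0.31$ is the critical initial slip exponent.
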